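\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Dom{\mathcal D}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\W{\mathcal W}
\def\Pol{\mathfrak P}
\def\eps{\varepsilon}
\def\csym{{}^c\sigma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rg}{rg}
\DeclareMathOperator{\Span}{span}

\begin{document}
\title{Resolvent traces of cone operators without ray conditions}
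\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary closed extension of an elliptic cone operator, we prove that the resolvent trace has a complete asymptotic expansion in every sector where the resolvent grows at most polynomially. No ray condition is imposed on either symbol, and no weaker growth bound suffices. The proof expresses the trace through a quotient of two log-polyhomogeneous functions, which also yields expansions in sectors containing infinitely many eigenvalues. In addition, we exhibit a positive selfadjoint cone operator whose $\zeta$-function has the imaginary axis as a natural boundary.
\end{abstract}

\maketitle

\section{Introduction}

Gil, Krainer, and Mendoza \cite{GKM} obtained the complete asymptotic expansion of the resolvent trace of an elliptic cone operator, with any domain, in sectors where both symbols of the operator satisfy ray conditions. Theorem~\ref{Main} below replaces these conditions by a polynomial bound on the resolvent, and Theorem~\ref{Sharp} shows that this bound cannot be relaxed. The proof rests on Theorem~\ref{Quotient}, a formula for the trace that holds whether or not the model operator is invertible.

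Let $M$ be a compact $n$-manifold with boundary $Y$ and boundary defining function $x$, and let $E\to M$ be a vector bundle. Throughout, $A\in x^{-m}\Diff_b^m(M;E)$, $m>0$, is $c$-elliptic: its principal symbol $\csym(A)$ is invertible on ${}^cT^*M\setminus0$. We let $A$ act in $H=x^{-m/2}L^2_b(M;E)$; other weights reduce to this one by conjugation. A \emph{domain} is a space $\Dom$ between the minimal and maximal domains $\Dom_{\min}$ and $\Dom_{\max}$, and we write $R_\Dom(\lambda)=(A_\Dom-\lambda)^{-1}$. Freezing the coefficients of $A$ at $Y$ gives the model operator $A_\wedge$ on $Y^\wedge=\R_+\times Y$.

Let $\sigma_1,\dots,\sigma_r$ be the points of the boundary spectrum $\spec_b(A)$ in the strip $|\Im\sigma|<m/2$, repeated according to multiplicity, so that $r=\dim\Dom_{\max}/\Dom_{\min}$. Let $\Pol$ be the ring of finite sums
\[
\sum c_{\mu,k}\,\lambda^{i\mu}\log^k\lambda ,\qquad c_{\mu,k}\in\C,\quad k\in\N_0,
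\]
with $\mu$ in the additive group generated by the numbers $\Re\sigma_j/m$. We always take $\varphi\in C^\infty(M;\End(E))$ and $\ell\in\N$ with $m\ell>n$.

Theorem~1.4 of \cite{GKM} makes two assumptions on a closed sector $\Lambda$:
\begin{gather}
\csym(A)-\lambda\text{ is invertible on }{}^cT^*M\setminus0\text{ for all }\lambda\in\Lambda,\label{Agmon}\\
\Lambda\text{ is a sector of minimal growth for $A_\wedge$ with the domain induced by $\Dom$.}\label{Wedge}
\end{gather}
By \cite{GKM2} they imply $\|R_\Dom(\lambda)\|=O(|\lambda|^{-1})$ in $\Lambda$, and hence in a slightly larger sector. Our main result uses neither.

\begin{theorem}\label{Main}
Let $\Dom$ be any domain. Suppose that, for some $N$ and all large $\lambda$ in an open sector $\Gamma$, the resolvent exists and $\|R_\Dom(\lambda)\|\le|\lambda|^N$. Let $\Lambda$ be a closed sector with $\Lambda\setminus0\subset\Gamma$. Then there is $q\in\Pol$, bounded away from zero for large $\lambda\in\Lambda$, such that for all $\varphi$ and $\ell$,
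\begin{equation}\label{Expansion}
\Tr\bigl(\varphi R_\Dom(\lambda)^\ell\bigr)\sim\sum_{j=0}^\infty\frac{p_j(\lambda)}{q(\lambda)^{k_j}}\,\lambda^{\nu_j/m}\quad\text{as }|\lambda|\to\infty\text{ in }\Lambda,
\end{equation}
with $p_j\in\Pol$, $k_j\in\N_0$, and real numbers $\nu_j$ decreasing to $-\infty$.
\end{theorem}

This means that the terms with $j<k$ leave a remainder $O(|\lambda|^{\nu_k/m+\eps})$ for every $\eps>0$. The expansion can be differentiated term by term. Its coefficients are rational functions of the $\lambda^{i\Re\sigma_j/m}$ and $\log\lambda$, as in \cite{GKM}, and a single function $q$ supplies all denominators. Section~\ref{sec:Examples} contains an operator to which the theorem applies although \eqref{Wedge} fails for every domain.

We will see that the hypothesis of Theorem~\ref{Main} forces \eqref{Agmon}. Under \eqref{Agmon} alone, the trace has the following structure. Put $\Lambda_R=\{\lambda\in\Lambda:|\lambda|\ge R\}$, and $\sigma_J=\sum_{j\in J}\sigma_j$ for $J\subset\{1,\dots,r\}$. Extensions of nonzero index have no resolvent and can be ignored.

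\begin{theorem}\label{Quotient}
Assume \eqref{Agmon}. There is $R>0$ with the following property. For every domain $\Dom$ of index zero and all $\varphi$ and $\ell$, there are holomorphic functions $b$, $\Delta$, $\Phi$ on a neighborhood of $\Lambda_R$ such that:
\begin{enumerate}[$(i)$]
\item The spectrum of $A_\Dom$ in $\Lambda_R$ is the zero set of $\Delta$, and off this set
\begin{equation}\label{TraceFormula}
\Tr\bigl(\varphi R_\Dom(\lambda)^\ell\bigr)=b(\lambda)+\frac1{(\ell-1)!}\,\partial_\lambda^{\ell-1}\frac{\Phi(\lambda)}{\Delta(\lambda)}.
\end{equation}
Here $\Delta$ does not depend on $\varphi$ or $\ell$. For $\varphi=1$ one can take $\Phi=-\Delta'$.
\item The function $b$ does not depend on $\Dom$, and
\begin{equation}\label{bExpansion}
b(\lambda)\sim\sum_{j=0}^\infty a_j\lambda^{\frac{n-j}m-\ell}+\sum_{j=0}^\infty a_j'\lambda^{-\frac jm-\ell}\log\lambda .
\end{equation}
\item With $d=\dim\Dom/\Dom_{\min}$, both $\Delta$ and $\lambda\Phi$ have expansions of the form
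\begin{equation}\label{DeltaExpansion}
\sum_{|J|=d}\ \sum_{k=0}^\infty\lambda^{-(i\sigma_J+k)/m}\,p_{J,k}(\log\lambda),
\end{equation}
where the $p_{J,k}$ are polynomials of bounded degree. Both functions are linear in the Pl\"ucker coordinates of $\Dom/\Dom_{\min}$.
\end{enumerate}
\end{theorem}

Call $\Dom$ \emph{tempered} in $\Lambda$ if $R_\Dom(\lambda_k)$ exists and $\|R_\Dom(\lambda_k)\|\le|\lambda_k|^N$ for some $N$ and some sequence $\lambda_k\to\infty$ in $\Lambda$. For example, a selfadjoint extension is tempered in any sector with interior points. Let
\[
\rho(\lambda)=\min\{1,\ \dist(\lambda,\spec A_\Dom)/|\lambda|\}.
\]
The next theorem allows infinitely many eigenvalues in $\Lambda$.

\begin{theorem}\label{Tempered}
Assume \eqref{Agmon}. A domain of index zero is tempered if and only if the expansion of $\Delta$ is not identically zero. In particular, the nontempered domains form a linear section of the Grassmannian. If $\Dom$ is tempered, then:
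\begin{enumerate}[$(i)$]
\item The number of eigenvalues in $\Lambda\cap\{t\le|\lambda|\le2t\}$ is bounded as $t\to\infty$, and $\|R_\Dom(\lambda)\|\le|\lambda|^N\rho(\lambda)^{-N}$ for some $N$ and all large $\lambda\in\Lambda$.
\item The expansion \eqref{Expansion} holds uniformly on every subset of $\Lambda$ on which $\rho(\lambda)\ge|\lambda|^{-o(1)}$, and $|q(\lambda)|\ge|\lambda|^{-o(1)}$ there. If $\rho$ is bounded away from zero on the subset, so is $q$ for large $\lambda$.
\item Apart from a set of directions of Hausdorff dimension zero, every ray in $\Lambda$ satisfies $\rho(\lambda)\ge|\lambda|^{-o(1)}$.
\end{enumerate}
\end{theorem}

One might hope to dispense with the growth bound altogether. This is impossible in the strongest sense.

\begin{theorem}\label{Sharp}
Let $w(t)\to\infty$ as $t\to\infty$. There are a first order $c$-elliptic cone operator on $[0,1]$ satisfying \eqref{Agmon} in $\Lambda=\{|\arg\lambda|\le\pi/4\}$ and a domain $\Dom$ such that $R_\Dom(\lambda)$ exists and $\|R_\Dom(\lambda)\|\le|\lambda|^{w(|\lambda|)}$ for large $\lambda\in\Lambda$, but $\Tr R_\Dom(\lambda)^2$ has no expansion of the type in \cite[Theorem~1.4]{GKM}, whatever the phases and exponents.
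\end{theorem}

In sectors of opening greater than $\pi$, temperedness is even necessary for the trace to have its usual leading terms (Corollary~\ref{Necessity}). Our last result shows that the oscillating factors in \eqref{Expansion} matter already for positive operators. The $\zeta$-function of a positive selfadjoint extension is meromorphic in $\Re s>0$, see \cite{Le97,GKM5a}. In general nothing more is true.

\begin{theorem}\label{Boundary}
There is a positive selfadjoint extension of a scalar $c$-elliptic cone operator of order six on $[0,1]$ whose $\zeta$-function has no meromorphic continuation across any point of the line $\Re s=0$.
\end{theorem}

Complete expansions for special operators or domains go back to Br\"uning and Seeley \cite{BrSe87}, Lesch \cite{Le97}, and Loya \cite{Loya}; stationary domains were treated in \cite{GKM5a}. The general resolvent constructions known to us, including the later ones in \cite{SchrSe,Hintz}, require an invertible model operator. For ordinary differential operators with smooth coefficients, the step from minimal to polynomial growth is the classical one from Birkhoff regular to Stone regular boundary conditions \cite{Stone,Benz}. Unusual poles of $\zeta$-functions appear in \cite{FMPS}, and logarithmic branch points on the real axis in \cite{KLP,FPS}. The function $\Delta$ generalizes the determinant used in \cite{KLP} for Laplace type operators. We know of no earlier natural boundary for a cone operator.

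Our method extends the reduction to the boundary of \cite{GKM2} to a two-sided Grushin problem in the sense of \cite{SjZw}. Its data are chosen dilation analytic, in the spirit of \cite{AC}, so that the problem is holomorphic and solvable in the whole sector. Dividing by a scalar determinant then takes the place of the analysis of the flow on the Grassmannian in \cite{GKM}.

The paper is organized as follows. Section~\ref{sec:Symbol} derives \eqref{Agmon} from polynomial growth. Sections~\ref{sec:Model} and \ref{sec:Manifold} solve the Grushin problem on $Y^\wedge$ and on $M$. Theorem~\ref{Quotient} is proved in Section~\ref{sec:Determinant}, Theorems~\ref{Main} and \ref{Tempered} in Section~\ref{sec:Resolvent}, and Theorems~\ref{Sharp} and \ref{Boundary} in Section~\ref{sec:Examples}. Two elementary lemmas are left to the appendix.

\section{Polynomial growth and the principal symbol}\label{sec:Symbol}

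For minimal growth, the necessity of \eqref{Agmon} is proved in \cite[Section~4]{GKM2}. For polynomial growth we combine Cauchy's theorem with a geometric optics construction, much as in Lax's argument \cite{Lax} for the Cauchy problem.

\begin{proposition}\label{Automatic}
Under the hypothesis of Theorem~\ref{Main}, $\csym(A)$ has no eigenvalue in $\Gamma$. Hence \eqref{Agmon} holds.
\end{proposition}

\begin{proof}
Suppose $z_0\in\Gamma$ is an eigenvalue. Since $\Gamma$ is open and eigenvalues vary continuously, we may assume that this happens over an interior point $u_0$. In local coordinates $u$, let $\xi$ be the covector in question. Then
\[
e^{-iu\cdot\xi/h}\,h^mA\,e^{iu\cdot\xi/h}=a(u)+hL_1+\dots+h^mL_m,
\]
where the $L_k$ are differential operators and $z_0$ is an eigenvalue of the matrix $a(u_0)$. Choose a closed disc in $\Gamma$ centered at $z_0$ whose boundary $C$ contains no eigenvalue of $a(u)$ for $u$ near $u_0$. Let $f$ be smooth and supported near $u_0$, with $f(u_0)$ an eigenvector for $z_0$. For $z\in C$ set
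\[
f_0=(a-z)^{-1}f,\qquad f_j=-(a-z)^{-1}\sum_{1\le k\le\min(j,m)}L_kf_{j-k}.
\]
Then $(h^mA-z)\bigl(e^{iu\cdot\xi/h}\sum_{j<k}h^jf_j\bigr)=e^{iu\cdot\xi/h}f+O(h^k)$ for every $k$. Since $\|(h^mA_\Dom-z)^{-1}\|=O(h^{-m-mN})$ on the disc, taking $k$ large gives
\[
(h^mA_\Dom-z)^{-1}\bigl(e^{iu\cdot\xi/h}f\bigr)=e^{iu\cdot\xi/h}(a-z)^{-1}f+O(h)
\]
in $H$, uniformly on $C$. The left side is holomorphic in the disc. Integrating over $C$ and letting $h\to0$, we get $\oint_C(a-z)^{-1}f\,dz=0$. But at $u_0$ this integral equals $-2\pi if(u_0)\neq0$.
\end{proof}

\section{A Grushin problem for the model operator}\label{sec:Model}

From here through Section~\ref{sec:Resolvent} we assume \eqref{Agmon}. After multiplying $A$ by a constant, $\Lambda=\{|\arg\lambda|\le\theta\}$. As \eqref{Agmon} is an open condition, we can fix $\Lambda'=\{|\arg\lambda|\le\theta'\}$, $\theta'>\theta$, such that it holds in an open sector $\Gamma'\supset\Lambda'\setminus0$. We fix a collar of $Y$. Since norms matter only up to equivalence, we take the density and the metric of $E$ to be of product type there.

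\subsection*{A change of weight}
We use two facts about domains, see \cite[Section~3]{GKM2} and \cite[Section~2]{GKM5a}. First,
\[
\Dom_{\min}=\Dom_{\max}\cap\bigcap_{\eps>0}x^{m/2-\eps}H^m_b .
\]
Second, $\Dom_{\max}=\Dom_{\min}\oplus\Span\{e_1,\dots,e_r\}$, where $e_j$ is smooth in the interior and near $Y$ is a finite sum of terms $x^{i\sigma_j+k}(\log x)^l c(y)$, with $k,l\in\N_0$ and $c$ smooth.

It follows that $\Span\{e_j\}\cap x^{m/2-\eps}H^m_b=0$ for small $\eps>0$. Fix such an $\eps<m$ for which $\spec_b(A)$ misses the line $\Im\sigma=-m/2+\eps$. Put $\gamma=m/2+\eps$, and replace $A$ by $x^\gamma Ax^{-\gamma}$ and $e_j$ by $x^\gamma e_j$, keeping the meaning of the $\sigma_j$. Then
\[
\W:=x^mH^m_b\subset H=x^\eps L^2_b\subset L^2_b,
\]
the conormal symbol is invertible on $\Im\sigma=-m$, and $\W\cap\Dom_{\max}=\Dom_{\min}$. Write a domain as $\Dom=\Dom_{\min}\oplus\rg S$, with $S:\C^d\to\Span\{e_j\}$ injective. Then
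\begin{equation}\label{Domain}
\Dom=\{u\in\W\oplus\rg S:\ Au\in H\}.
\end{equation}

\subsection*{The model problem}
In the collar write $A=x^{-m}P(x)$, where $P(s)=\sum_kP_k(s)(xD_x)^k$ and $P_k(s)\in\Diff^{m-k}(Y;E)$. We denote the radial variable of $Y^\wedge$ by $X$. Thus $A_\wedge=X^{-m}P(0)$, and the substitution $X=x/h$ turns $h^mA$ into $X^{-m}P(hX)$.

Let $L=L^2(Y^\wedge,\frac{dX}Xdy;E)$. With $\nabla$ a product connection for the cylindrical metric, let $W$ be the space with norm
\begin{equation}\label{Norm}
\|u\|^2=\sum_{j\le m}\bigl\|X^{-m}(1+X)^{m-j}\nabla^ju\bigr\|_L^2 .
\end{equation}
This is the minimal domain of $A_\wedge$ in $L$, and $A_\wedge-z:W\to L$ is Fredholm for $z\in\Gamma'$, see \cite[Section~3 and Remark~5.26]{GKM2}. For $a\in\N_0$ put $L_a=(1+X)^{-a}L$ and $W_a=(1+X)^{-a}W$.

Let $d_+$ and $d_-$ be the dimensions of the kernel and cokernel of $A_\wedge-1$. The sections $e^{-(\log X-c)^2}\phi(y)$, with $c\in\R$ and $\phi$ smooth, span a dense subspace of $L$. Choose $k_1,\dots,k_{d_-}$ in this subspace spanning a complement to the range of $A_\wedge-1$. Choose sections $t_1,\dots,t_{d_+}$ of $E^*$ of the same kind whose pairings with the kernel are linearly independent. Define
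\[
K_\wedge(z)c=\sum_jc_jk_j(z^{1/m}X,y),\qquad
T_\wedge(z)u=\Bigl(\int\langle t_j(z^{1/m}X,y),u\rangle\,\frac{dX}Xdy\Bigr)_{j}.
\]
These operators are holomorphic in $z$. Their kernels vanish to infinite order at $X=0$ and decrease rapidly as $X\to\infty$.

\begin{lemma}\label{ModelLemma}
For every $z\in\Gamma'$ the operator
\[
\A_\wedge(z)=\begin{pmatrix}A_\wedge-z&K_\wedge(z)\\T_\wedge(z)&0\end{pmatrix}:W\oplus\C^{d_-}\to L\oplus\C^{d_+}
\]
is invertible.
\end{lemma}

\begin{proof}
It is invertible at $z=1$ by construction. By the analytic Fredholm theorem it is invertible off a discrete subset of $\Gamma'$. With $\kappa_\varrho u(X,y)=u(\varrho X,y)$ we have
\[
\A_\wedge(\varrho^mz)=\diag(\varrho^m\kappa_\varrho,1)\,\A_\wedge(z)\,\diag(\kappa_\varrho^{-1},\varrho^{-m}),\qquad\varrho>0.
\]
The exceptional set is therefore a union of rays, hence empty.
\end{proof}

For small $\delta>0$ choose a smooth function $\tau:[0,\infty)\to[0,2\delta]$ with $\tau(s)=s$ for $s\le\delta$. For $0\le h\le1$ let $\A_{\wedge,h}(z)$ be obtained from $\A_\wedge(z)$ by replacing $A_\wedge$ with $A_{\wedge,h}=X^{-m}P(\tau(hX))$.

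We call a family $G_h$ acting between our weighted scales \emph{regular} if there are operators $G^{(k)}$ with the following property: for all $a$ and $N$ there is $a'$ such that $G_h=\sum_{k<N}h^kG^{(k)}+O(h^N)$, all terms being bounded from the space with index $a'$ to the space with index $a$. Products of regular families are regular. By Taylor's formula, $\A_{\wedge,h}(z)$ is regular.

\begin{lemma}\label{Family}
If $\delta$ is small, then $\A_{\wedge,h}(z):W_a\oplus\C^{d_-}\to L_a\oplus\C^{d_+}$ is invertible for every $a$. The inverse $\B_{\wedge,h}(z)$ is bounded uniformly for $0\le h\le1$ and $z\in\Lambda'$, $|z|=1$, and is a regular family.
\end{lemma}

\begin{proof}
The norm of $A_{\wedge,h}-A_\wedge:W\to L$ is $O(\delta)$, uniformly in $h$. This settles the case $a=0$ and fixes $\delta$.

Suppose the bound holds for $a-1$, and let $(u,c)=\B_{\wedge,h}(f,v)$ with $f\in L_a$. The bounded weight $w=(1+X)^a(1+\eta X)^{-a}$, $0<\eta\le1$, satisfies $|(X\partial_X)^jw|\le C_j(1+X)^a$ uniformly in $\eta$. We have
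\[
(A_{\wedge,h}-z)wu=wf-wK_\wedge c+[A_{\wedge,h},w]u .
\]
By \eqref{Norm}, the last term is bounded in $L$ by $C\|u\|_{W_{a-1}}$. Also $|T_\wedge wu|\le C\|u\|_L$. The case $a=0$ now bounds $wu$ in $W$, and we let $\eta\to0$.

Finally, $Z_h=(\A_\wedge-\A_{\wedge,h})\B_{\wedge,0}$ is regular with vanishing constant term. So regularity follows from $\B_{\wedge,h}=\sum_{j<N}\B_{\wedge,0}Z_h^j+\B_{\wedge,h}Z_h^N$.
\end{proof}

\section{The Grushin problem on the manifold}\label{sec:Manifold}

We need the standard semiclassical parametrix, see \cite[Chapters~4 and 14]{Zw}, in the following form. Let $A_t$, $0\le t\le t_0$, be a smooth family of elliptic differential operators of order $m$ on an open $n$-manifold $V$. Suppose $z\ne0$ is never an eigenvalue of the principal symbol, and let $D=\hbar^mA_t-z$, $\psi\in C_c^\infty(V)$, and $k\in\N$. Then there is a semiclassical pseudodifferential operator $Q(t,\hbar)$ of order $-mk$ with
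\begin{equation}\label{Parametrix}
D^kQ(t,\hbar)=\psi+Z(t,\hbar).
\end{equation}
Its kernel is supported in a fixed compact set, and its full symbol is smooth for $(t,\hbar)\in[0,t_0]\times[0,1]$. The remainder $Z$ and its $t$-derivatives are $O(\hbar^\infty)$ between any Sobolev spaces. There is likewise a left parametrix, and the estimates are locally uniform in $z$. For $k=\ell$, the function $\hbar^n\Tr(\varphi Q)$ is the integral of a symbol of order less than $-n$, hence smooth up to $\hbar=0$.

We also use that the embeddings $\W\to H$, $\W\to L^2_b$, and $W_{a+m+1}\to L_a$ belong to the Schatten class $S_\ell$. To see this, cut the cylindrical ends into pieces of unit length. On each piece the embedding $H^m\to L^2$ is in $S_\ell$, and the weights make the norms decay geometrically.

Fix a cut-off function $\chi(x)$ supported in $[0,\delta)$. Define $\iota_h:L\to L^2_b(M;E)$ by $\iota_hu=\chi(x)u(x/h,y)$, extended by the identity on finite dimensional summands. For $\lambda=zh^{-m}$ put
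\[
K(\lambda)=\iota_hK_\wedge(z),\qquad T(\lambda)=T_\wedge(z)\iota_h^* .
\]
These operators depend only on $\lambda$, and do so holomorphically. Let
\[
\A(\lambda)=\begin{pmatrix}A-\lambda&K(\lambda)\\T(\lambda)&0\end{pmatrix}:\W\oplus\C^{d_-}\to L^2_b\oplus\C^{d_+},
\]
and let $\A_h(z)$ be the same matrix with $h^mA-z$ in place of $A-\lambda$. Let $\W_h$ denote $\W$ with the norm \eqref{Norm}, where $X=x/h$. Then $h^m\|u\|_\W\le C\|u\|_{\W_h}\le C'\|u\|_\W$.

\begin{proposition}\label{Inverse}
For small $h$ and $z\in\Lambda'$, $|z|=1$, the operator $\A_h(z)$ has an inverse $\B_h(z)$, uniformly bounded with values in $\W_h\oplus\C^{d_-}$. For every $N$,
\begin{equation}\label{Transplant}
\B_h\iota_h-\iota_h\B_{\wedge,h}=O(h^N):L_N\oplus\C^{d_+}\to\W_h\oplus\C^{d_-}.
\end{equation}
\end{proposition}

\begin{proof}
On the support of $\chi$, the operators $h^mA$ and $A_{\wedge,h}$ agree. The commutator $[h^mA,\chi]$ has order $m-1$ and is supported where $X\ge c/h$. The kernels of $K_\wedge$ and $T_\wedge$ are $O(h^\infty)$ there. Hence, by \eqref{Norm},
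\begin{equation}\label{Intertwine}
\begin{aligned}
\A_h\iota_h-\iota_h\A_{\wedge,h}&=O(h^{N+1})&&\text{on }W_N\oplus\C^{d_-},\\
\iota_h^*\A_h-\A_{\wedge,h}\iota_h^*&=O(h)&&\text{on }\W_h\oplus\C^{d_-}.
\end{aligned}
\end{equation}
Let $\chi_0$ be a cut-off function with $\chi=1$ near its support, acting as the identity on finite dimensional summands. Let $Q$ and $Q'$ be right and left parametrices as in \eqref{Parametrix} for $h^mA-z$ on the interior of $M$, with $k=1$ and $\psi=1-\chi_0$. Then $TQ$ and $Q'K$ are $O(h^\infty)$. By \eqref{Intertwine},
\[
\iota_h\B_{\wedge,h}\iota_h^*\chi_0+\diag(Q,0)\quad\text{and}\quad\chi_0\iota_h\B_{\wedge,h}\iota_h^*+\diag(Q',0)
\]
are uniformly bounded right and left inverses of $\A_h$ modulo $O(h)$. This gives the first assertion. The left side of \eqref{Transplant} equals $-\B_h(\A_h\iota_h-\iota_h\A_{\wedge,h})\B_{\wedge,h}$, which gives the second.
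\end{proof}

Thus, for $R$ large, $\A(\lambda)$ has a holomorphic and polynomially bounded inverse on $\Lambda'_R$. In terms of the entries of $\B_h(z)$ it is
\begin{equation}\label{Entries}
\A(\lambda)^{-1}=\begin{pmatrix}B&B_+\\B_-&B_{-+}\end{pmatrix}
=\begin{pmatrix}h^mB_h&B_{+,h}\\B_{-,h}&h^{-m}B_{-+,h}\end{pmatrix}.
\end{equation}
By Lemma~\ref{PL} it will suffice to derive expansions for $\lambda>0$, that is, at $z=1$.

A \emph{power expansion} is an asymptotic expansion in $h^k$, $k\in\N_0$. A family $f_h\in L^2_b$ is \emph{concentrated} if there are $f_k\in\bigcap_aL_a$ such that $f_h=\sum_{k<N}h^k\iota_hf_k+O(h^N)$ in $L^2_b$ for every $N$.

\begin{lemma}\label{Concentrated}
At $z=1$, the operators $B_h$ and $\varphi$ preserve concentrated families. The operators $B_{+,h}$ and $\partial_z^jK$ map vectors with power expansions to concentrated families. The operators $B_{-,h}$ and $\partial_z^jT$ map concentrated families to vectors with power expansions, and $B_{-+,h}$ has a power expansion.
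\end{lemma}

\begin{proof}
All these operators are uniformly bounded. So it is enough to apply them to a constant vector or to $\iota_hf$ with $f\in\bigcap_aL_a$. For the entries of $\B_h$ use \eqref{Transplant} and Lemma~\ref{Family}. For $\varphi$ use Taylor's formula, and for $K$ and $T$ their definitions.
\end{proof}

\begin{proposition}\label{TraceB}
The function $b(\lambda)=\frac1{(\ell-1)!}\Tr_{L^2_b}\bigl(\varphi\,\partial_\lambda^{\ell-1}B(\lambda)\bigr)$ has an expansion \eqref{bExpansion} in every sector smaller than $\Lambda'$.
\end{proposition}

\begin{proof}
Differentiating $\A^{-1}$ gives $B'=B^2-BK'B_--B_+T'B$, and similar formulas for the other entries. Hence $\partial_\lambda^{\ell-1}B-(\ell-1)!\,B^\ell$ is a finite sum of products of entries of $\A^{-1}$ and derivatives of $K$ and $T$, each product factoring through $\C^{d_\pm}$. Since $B\in S_\ell$ with polynomially bounded norm, $b$ is holomorphic and polynomially bounded on $\Lambda'_R$.

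Now let $\lambda=h^{-m}$. By cyclicity of the trace and Lemma~\ref{Concentrated}, the finite rank terms contribute $h^{m\ell}$ times a power expansion. It remains to prove
\begin{equation}\label{Goal}
\Tr(\varphi B_h^\ell)\sim\sum_{j\ge0}c_jh^{j-n}+\sum_{j\ge0}c_j'h^j\log h .
\end{equation}

Let $\omega\in C_c^\infty([0,1))$ equal $1$ on $[0,1/2]$, let $\psi(s)=-s\omega'(s)$, and choose $t_0$ so that $\chi=1$ on $[0,2t_0]$. Then
\[
1-\omega(x/h)=\int_h^{t_0}\psi(x/t)\,\frac{dt}t+\bigl(1-\omega(x/t_0)\bigr).
\]
In the variable $s=x/t\in(1/4,2)$, the operator $D=h^mA-1$ is $\hbar^ms^{-m}P(ts)-1$ with $\hbar=h/t$. Let $Q(t,\hbar)$ and $Z(t,\hbar)$ be given by \eqref{Parametrix} with $k=\ell$, and transfer them back to $M$. Let $Q_0$ and $Z_0$ be the analogous operators on the interior of $M$ for the function $1-\omega(x/t_0)$, with $\hbar=h$. Put
\[
Q_h=\int_h^{t_0}Q(t,h/t)\frac{dt}t+Q_0,\qquad Z_h=\int_h^{t_0}Z(t,h/t)\frac{dt}t+Z_0 .
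\]
Then $D^\ell Q_h=1-\omega(x/h)+Z_h$. Since $B_hD=1-B_{+,h}T$ on $\W$, applying $B_h^\ell$ gives
\begin{equation}\label{ThreeTerms}
B_h^\ell=Q_h+B_h^\ell\bigl(\omega(x/h)-Z_h\bigr)-\sum_{j=0}^{\ell-1}B_h^jB_{+,h}TD^jQ_h .
\end{equation}
We treat the three terms in turn.

The first contributes $\int_h^{t_0}(t/h)^ng(t,h/t)\frac{dt}t+h^{-n}g_0(h)$, with $g$ and $g_0$ smooth. By Lemma~\ref{SAL} this has the form \eqref{Goal}.

For the second, substitute $t=h\varrho$. In operator norm, $\omega(x/h)-Z_h=\iota_hG_h\iota_h^*+O(h^\infty)$, where
\[
G_h=\omega(X)-\int_1^{t_0/h}\kappa_\varrho^{-1}Z(h\varrho,1/\varrho)\kappa_\varrho\,\frac{d\varrho}\varrho .
\]
The integrand is supported in $\varrho/4\le X\le2\varrho$, and $\partial_t^kZ(t,1/\varrho)=O(\varrho^{-\infty})$. Taylor's formula in $t$ thus gives $G_h:L\to L_a$ a power expansion for every $a$.

Let $B_{\wedge,h}$ be the upper left entry of $\B_{\wedge,h}$. We have
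\[
B_h^\ell\iota_h-\iota_hB_{\wedge,h}^\ell=\sum_{j=0}^{\ell-1}B_h^j\,(B_h\iota_h-\iota_hB_{\wedge,h})\,B_{\wedge,h}^{\ell-1-j}.
\]
In $S_\ell$ norm, $B_h$ is $O(h^{-m})$, the middle factor is $O(h^{N-m})$ on $L_N$ by \eqref{Transplant}, and $B_{\wedge,h}:L_{a+m+1}\to L_a$ is bounded. By H\"older's inequality, the second term of \eqref{ThreeTerms} therefore contributes
\[
\Tr_L\bigl((\chi^2\varphi)(hX)\,B_{\wedge,h}^\ell\,G_h\bigr)+O(h^\infty).
\]
By Lemma~\ref{Family}, each factor $B_{\wedge,h}$ is regular in $S_\ell$ norm. So this trace has a power expansion.

The third term contributes $-\sum_j\tr(TD^jQ_h\,\varphi B_h^jB_{+,h})$. The columns of $\varphi B_h^jB_{+,h}$ are concentrated. The operators $D^jQ(t,\hbar)$ and their $t$-derivatives are uniformly bounded, and $T_\wedge(1)$ is $O(\varrho^{-\infty})$ on sections supported in $X\ge\varrho/4$. The argument used for $G_h$ gives $TD^jQ_h=T_{j,h}\iota_h^*+O(h^\infty)$, where $T_{j,h}:L\to\C^{d_+}$ has a power expansion. Hence this contribution has a power expansion too.

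This proves \eqref{Goal}, and Lemma~\ref{PL} completes the proof.
\end{proof}

\section{Asymptotics of the characteristic function}\label{sec:Determinant}

Let $\Dom=\Dom_{\min}\oplus\rg S$ and $\lambda\in\Lambda'_R$. For $(c,v)\in\C^d\oplus\C^{d_+}$ define
\begin{align*}
U(\lambda)(c,v)&=\bigl(1-B(A-\lambda)\bigr)Sc+B_+v&&\in\W\oplus\rg S,\\
F(\lambda)(c,v)&=B_-(A-\lambda)Sc-B_{-+}v&&\in\C^{d_-}.
\end{align*}
That \eqref{Entries} is the inverse of $\A$ means
\begin{equation}\label{Identities}
\begin{gathered}
(A-\lambda)B+KB_-=1,\quad(A-\lambda)B_++KB_{-+}=0,\quad TB=0,\quad TB_+=1,\\
B(A-\lambda)+B_+T=1,\quad B_-(A-\lambda)+B_{-+}T=0,\quad BK=0,\quad B_-K=1,
\end{gathered}
\end{equation}
where the first two identities in the second line hold on $\W$. In particular,
\begin{equation}\label{Poisson}
(A-\lambda)U=KF,\qquad T\bigl(U(c,v)-Sc\bigr)=v,
\end{equation}
and $U$ is injective.

\begin{lemma}\label{Reduction}
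The index of $A_\Dom$ is $d+d_+-d_-$, and $A_\Dom-\lambda$ is invertible if and only if $F(\lambda)$ is. In that case
\begin{equation}\label{Resolvent}
R_\Dom=B+UF^{-1}B_-,
\end{equation}
and for some $N$,
\begin{equation}\label{TwoBounds}
\|R_\Dom\|\le|\lambda|^N(1+\|F^{-1}\|),\qquad\|F^{-1}\|\le|\lambda|^N(1+\|R_\Dom\|).
\end{equation}
\end{lemma}

\begin{proof}
Let $u=w+Sc$ with $w\in\W$, and $f=(A-\lambda)u$. By \eqref{Identities}, $u=Bf+U(c,Tw)$. Conversely, for any $f\in L^2_b$,
\[
(A-\lambda)(Bf+U\xi)=f+K(F\xi-B_-f).
\]
So the solutions in $\W\oplus\rg S$ of $(A-\lambda)u=f$ are exactly the $Bf+U\xi$ with $F\xi=B_-f$. If $f\in H$, they lie in $\Dom$ by \eqref{Domain}. Moreover, $B_-:H\to\C^{d_-}$ is onto, because $K$ maps into $H$. Hence the kernel and cokernel of $A_\Dom-\lambda$ are isomorphic to those of $F$. Formula \eqref{Resolvent} and the first bound follow.

If $(c,v)=F^{-1}\eta$, then $U(c,v)=R_\Dom K\eta$ by \eqref{Poisson}. The class of this element modulo $\Dom_{\min}$ is that of $Sc$, so $|c|$ is bounded by a constant times its graph norm. Then \eqref{Poisson} bounds $v$. This gives the second bound.
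\end{proof}

\begin{proof}[Proof of Theorem~\ref{Quotient}]
For index zero, $F$ is a square matrix. With $\beta=d\gamma/m-d_-$, set
\[
\Delta=\lambda^\beta\det F,\qquad
\Phi=\lambda^\beta\tr\bigl(\adj(F)B_-\varphi U\bigr)=\lambda^\beta\,\partial_\eta\big|_{\eta=0}\det(F+\eta B_-\varphi U).
\]
These functions are holomorphic and polynomially bounded on $\Lambda'_R$.

The right side of \eqref{Resolvent} is an $S_\ell$ operator from $L^2_b$ to $H$. Regarded as an operator in $L^2_b$, it is the resolvent of $A$ with domain $\W\oplus\rg S$. By cyclicity, $\Tr(\varphi R_\Dom^\ell)$ may therefore be computed in $L^2_b$. Now $(\ell-1)!\,R_\Dom^\ell=\partial_\lambda^{\ell-1}R_\Dom$ and $\Tr(\varphi UF^{-1}B_-)=\Phi/\Delta$. This proves \eqref{TraceFormula}, and Proposition~\ref{TraceB} gives $(ii)$.

Both $\Delta$ and $\Phi$ are multilinear and alternating in the columns of $S$, hence linear in the Pl\"ucker coordinates. For $(iii)$ we may thus assume that the columns are the $e_j$, $j\in J$. By Lemma~\ref{PL} we may also take $\lambda=h^{-m}>0$.

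The map $S_0=(1-\omega(x/h))S$ has values in $\W$. By \eqref{Identities}, replacing $S$ with $S-S_0=\omega(x/h)S$ composes both $F$ and $U$ with the unipotent map $(c,v)\mapsto(c,v-TS_0c)$. This changes neither $\Delta$ nor $\Phi$. We claim that $\omega(x/h)e_j$ and
\begin{equation}\label{Column}
(h^mA-1)\omega(x/h)e_j=\omega(x/h)h^mAe_j+[h^mA,\omega(x/h)]e_j-\omega(x/h)e_j
\end{equation}
are finite sums of concentrated families multiplied by $h^{i\sigma_j+\gamma}\log^lh$.

Indeed, $e_j$ and $x^mAe_j$ have expansions at $Y$ in terms $x^{i\sigma_j+\gamma+k}(\log x)^lc(y)$, with $l$ bounded. Since $e_j$ and $Ae_j$ belong to $H$, every term actually occurring in the expansion of $e_j$ or of $Ae_j$ belongs to $L^2_b$ near $Y$. Substituting $x=hX$ proves the claim for $\omega(x/h)e_j$ and $\omega(x/h)h^mAe_j$. The commutator is supported in $1/2\le X\le1$, where Taylor's formula applies.

By \eqref{Entries} and Lemma~\ref{Concentrated}, the columns of $h^mF$ and $B_-\varphi U$ that correspond to $e_j$ are finite sums of power expansions multiplied by $h^{i\sigma_j+\gamma}\log^lh$. The remaining columns have power expansions. Taking determinants gives \eqref{DeltaExpansion} for $\Delta$ and $\lambda\Phi$.

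Finally let $\varphi=1$. Write $\tilde U(c,v)=U(c,v)-Sc$ and $\jmath v=(0,v)$, so that $F\jmath=-B_{-+}$ and $\tilde U\jmath=B_+$. Differentiating \eqref{Poisson} gives
\[
(A-\lambda)U'=U+K'F+KF',\qquad TU'=-T'\tilde U .
\]
Since $U'$ has values in $\W$, applying $B_-$ yields
\[
F'+B_-U+B_-K'F+F\jmath T'\tilde U=0 .
\]
Multiply by $F^{-1}$ and take traces:
\[
\Phi/\Delta=-\Delta'/\Delta+\beta/\lambda-\tr(B_-K')-\tr(T'B_+).
\]
The last three terms do not depend on $\Dom$. By Lemmas~\ref{Concentrated} and \ref{PL} they have expansions in $\lambda^{-1-k/m}$, so they can be absorbed in $b$.
\end{proof}

If $\Delta\not\equiv0$, comparing the poles in \eqref{TraceFormula} for $\varphi=1$ shows that the order of a zero of $\Delta$ is the algebraic multiplicity of the eigenvalue.

\section{Asymptotic structure of the resolvent}\label{sec:Resolvent}

The expansions just proved hold in every sector smaller than $\Lambda'$, so the arguments of this section also apply to a sector slightly larger than $\Lambda$. Suppose the expansion of $\Delta$ is not zero. Grouping terms by the real part of the exponent, we get
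\[
\Delta\sim\sum_{j\ge0}\lambda^{\alpha_j}q_j(\lambda),\qquad\alpha_0>\alpha_1>\cdots,\quad q_j\in\Pol,\quad q:=q_0\ne0 .
\]
Let $\kappa$ be the degree of $q$ in $\log\lambda$. Write the coefficient of $\log^\kappa\lambda$ in $q$ as $\sum_{j=1}^sc_j\lambda^{i\mu_j}$, with distinct $\mu_j$ and nonzero $c_j$.

\begin{lemma}\label{Lower}
The number of zeros of $\Delta$ in $\Lambda\cap\{t\le|\lambda|\le2t\}$ is bounded as $t\to\infty$. For large $\lambda\in\Lambda$,
\begin{equation}\label{LowerBound}
|\Delta(\lambda)|\ge c\,|\lambda|^{\alpha_0}(\log|\lambda|)^\kappa\rho(\lambda)^{s-1}.
\end{equation}
\end{lemma}

\begin{proof}
On a strip slightly wider than $|\Im w|\le\theta$, as $\tau\to\infty$,
\[
f_\tau(w):=\tau^{-\kappa}e^{-\alpha_0(\tau+w)}\Delta(e^{\tau+w})=\sum_jc_je^{i\mu_j\tau}e^{i\mu_jw}+O(1/\tau)
\]
locally uniformly. Every sequence $\tau_k\to\infty$ therefore has a subsequence along which $f_{\tau_k}\to f=\sum c_j'e^{i\mu_jw}$, with $|c_j'|=|c_j|$. By the Vandermonde determinant, the zeros of $f$ have order at most $s-1$. Hurwitz's theorem gives the first assertion.

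Suppose that the quotient of the two sides of \eqref{LowerBound} tends to zero along $\lambda_k=e^{\tau_k+i\vartheta_k}$. We may assume $f_{\tau_k}\to f$ and $\vartheta_k\to\vartheta$. Let $\nu\le s-1$ be the order of $f$ at $i\vartheta$. Near $i\vartheta$ we have $|f_{\tau_k}(w)|\ge c\prod_{j=1}^\nu|w-w_{k,j}|$, where the $w_{k,j}\to i\vartheta$ are zeros of $f_{\tau_k}$. The points $e^{\tau_k+w_{k,j}}$ are eigenvalues, so $|i\vartheta_k-w_{k,j}|\ge c\rho(\lambda_k)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tempered}]
If $\Dom$ is tempered, \eqref{TwoBounds} bounds $1/\Delta$ polynomially along a sequence, so the expansion of $\Delta$ is not zero. Conversely, if the expansion is not zero, Lemma~\ref{Lower}, Cramer's rule, and \eqref{TwoBounds} give $(i)$. Since $\rho$ is bounded away from zero along some sequence tending to infinity in $\Lambda$, the domain is tempered. The vanishing of the expansion is a system of linear conditions on the Pl\"ucker coordinates.

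Write $\Delta=\lambda^{\alpha_0}(q+e)$, where $e=O(|\lambda|^{-\eta})$ for some $\eta>0$. By \eqref{LowerBound},
\[
|q|\ge c\rho^{s-1}-C|\lambda|^{-\eta},
\]
which gives the bounds on $q$ in $(ii)$. The last term of \eqref{TraceFormula} equals $\tilde\Phi/\Delta^\ell$, where $\tilde\Phi$ is a polynomial in $\Phi$, $\Delta$, and their derivatives. Thus $\tilde\Phi$ has an expansion in real powers of $\lambda$ with coefficients in $\Pol$. On the sets in question $e/q=O(|\lambda|^{-\eta/2})$, so we may expand
\[
\Delta^{-\ell}=\lambda^{-\ell\alpha_0}q^{-\ell}(1+e/q)^{-\ell}
\]
by the binomial series. The resulting exponents lie in finitely many translates of a finitely generated semigroup of nonpositive reals, so they can be arranged in a sequence decreasing to $-\infty$. Adding \eqref{bExpansion} gives \eqref{Expansion}. Cauchy's estimates on discs of radius $c\rho(\lambda)|\lambda|$ justify termwise differentiation.

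For $(iii)$, let $\lambda_k$ be the large eigenvalues in a slightly larger sector. By $(i)$, $\sum|\lambda_k|^{-t}<\infty$ for every $t>0$. If the ray with argument $\vartheta$ is exceptional, there is $j\in\N$ such that $|\vartheta-\arg\lambda_k|\le|\lambda_k|^{-1/j}$ for infinitely many $k$. For each $j$, the set of such $\vartheta$ has zero Hausdorff measure in every positive dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Proposition~\ref{Automatic} gives \eqref{Agmon}. The domain has index zero and is tempered. Since $\Gamma$ contains no large eigenvalues, $\rho$ is bounded away from zero for large $\lambda\in\Lambda$. Apply Theorem~\ref{Tempered}$(ii)$.
\end{proof}

\begin{corollary}\label{Necessity}
Assume \eqref{Agmon}, that $\Lambda$ has opening greater than $\pi$, and that $\rho\ge c>0$ for large $\lambda\in\Lambda$. Let $b$ correspond to $\varphi=1$. Then $\Dom$ is tempered if and only if $\Tr R_\Dom(\lambda)^\ell=b(\lambda)+O(|\lambda|^{-\ell})$ in $\Lambda$.
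\end{corollary}

\begin{proof}
The condition says that $\partial_\lambda^\ell\log\Delta=O(|\lambda|^{-\ell})$. If $\Dom$ is tempered, this holds because the functions $f_\tau$ in the proof of Lemma~\ref{Lower} are locally bounded, and are bounded below at the points $i\vartheta$, $|\vartheta|\le\theta$.

Conversely, integrating $\ell$ times gives $\log\Delta=p(\lambda)+O(\log|\lambda|)$ with a polynomial $p$. As $\Delta$ is polynomially bounded, $\Re p\le C\log|\lambda|$ in a sector of opening greater than $\pi$. Hence $p$ is constant, and $1/\Delta$ is polynomially bounded.
\end{proof}

\section{Examples}\label{sec:Examples}

We will use Krein's formula. Let $\Dom_1$ be a domain, and let $a,e:\Dom_1\to\C^k$ be surjective linear maps vanishing on $\Dom_{\min}$. Put $\Dom_0=\ker a$ and $\Dom=\ker e$. If $R_0=R_{\Dom_0}(\lambda)$ exists, there is a unique $\Psi(\lambda):\C^k\to\Dom_1$ with $(A-\lambda)\Psi=0$ and $a\Psi=1$, and $\Psi'=R_0\Psi$. When $e\Psi$ is invertible, $R_\Dom=R_0-\Psi(e\Psi)^{-1}eR_0$. Hence
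\begin{equation}\label{Krein}
\Tr(R_\Dom-R_0)=-\partial_\lambda\log\det(e\Psi).
\end{equation}

\subsection*{A noninjective model operator}
For $V\in C^\infty([0,1])$ consider
\[
A=\begin{pmatrix}\partial_x+1/x&V\\0&-\partial_x+1/x\end{pmatrix}\quad\text{in }L^2((0,1);\C^2),
\]
with $\Dom=\{(u,v)\in\Dom_{\max}:u(1)=0\}$. Condition \eqref{Agmon} holds in every closed sector $\Lambda$ with $\Lambda\setminus0\subset\{\Re\lambda>0\}$. In that half-plane $(0,xe^{-\lambda x})$ lies in the kernel of $A_\wedge-\lambda$ on the minimal domain, so \eqref{Wedge} fails for every domain.

The $L^2$ solutions of $(A-\lambda)(u,v)=(g_1,g_2)$ are
\[
v=xe^{-\lambda x}\Bigl(c-\int_{x_0}^x\frac{e^{\lambda s}g_2}s\,ds\Bigr),\qquad
u=\frac{e^{\lambda x}}x\int_0^xse^{-\lambda s}(g_1-Vv)\,ds .
\]
The condition $u(1)=0$ determines $c$ if and only if
\[
I(\lambda)=\int_0^1s^2V(s)e^{-2\lambda s}\,ds\ne0 .
\]
Take $x_0=1/|\lambda|$. For $x>x_0$, use $u(1)=0$ to replace $\int_0^x$ by $-\int_x^1$. If $\Re\lambda\ge0$, all integral kernels are then $O(|\lambda|)$, so
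\begin{equation}\label{ExampleBound}
\|R_\Dom(\lambda)\|\le C|\lambda|^2\bigl(1+|I(\lambda)|^{-1}\bigr).
\end{equation}
For $V=1$ we have $I\sim\lambda^{-3}/4$, and Theorem~\ref{Main} applies.

The extension with boundary condition $v(1)=0$ has empty spectrum and a Hilbert--Schmidt resolvent $R_0$. So $\Tr R_0^2=0$ by Lidskii's theorem. With $a(u,v)=v(1)$ and $e(u,v)=u(1)$ we find $e\Psi=-e^{2\lambda}I$, and \eqref{Krein} gives
\begin{equation}\label{ExampleTrace}
\Tr R_\Dom(\lambda)^2=-\partial_\lambda^2\log I(\lambda).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Sharp}]
Choose $r_k\ge e^{k^2}$ with $r_{k+1}\ge2r_k$ and $w(t)\ge2k$ for $t\ge r_k$. Let $\mathsf n(t)$ be the number of $r_k\le t$, and let $\Pi(\lambda)=\prod_{k\ge1}(1+\lambda/r_k)$. Then $|\Pi(\lambda)|\le C(1+|\lambda|)^{\mathsf n(|\lambda|)}$ and $\mathsf n(t)\le\sqrt{\log t}$.

The function $1/\Pi$ is holomorphic and rapidly decreasing in $\Re\lambda\ge0$. By Laplace inversion,
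\[
1/\Pi(\lambda)=\int_0^\infty f(s)e^{-2\lambda s}\,ds
\]
with $f$ smooth, bounded, and flat at $0$. Take $V=f/x^2$. Then $I=\Pi^{-1}(1+O(e^{-c|\lambda|}))$ in $|\arg\lambda|\le\pi/3$, and \eqref{ExampleBound} gives the asserted resolvent bound. By \eqref{ExampleTrace},
\[
\Tr R_\Dom(\lambda)^2=-\lambda^{-2}G(\lambda)+O(e^{-c\lambda}),\qquad G(\lambda)=\sum_k\frac{\lambda^2}{(\lambda+r_k)^2},
\]
for large $\lambda>0$. The function $G$ is increasing, $G(2t)\le4G(t)$, and $\mathsf n/4\le G\le\mathsf n+2$. In particular $G(t)\to\infty$ and $G(t)=o(\log t)$.

Suppose there were an expansion, with first nonzero term $\lambda^\nu p/q$. Then $\lambda^{-2}Gq=-\lambda^\nu p+O(\lambda^{\nu-\eta})$ for some $\eta>0$. Take maxima over $[t,2t]$. By the compactness argument of Lemma~\ref{Lower}, the maxima of $|p|$ and $|q|$ are comparable to integer powers of $\log t$. Thus $G(t)\asymp t^{\nu+2}(\log t)^k$ with $k\in\mathbb Z$, which is impossible.
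\end{proof}

\begin{remark}
Without \eqref{Agmon}, a bound on a single ray does not suffice either. The Dirichlet realization of $-\partial_x^2+i$ on $(0,\pi)$ has bounded resolvent on $\R_+$. Its resolvent trace tends to $-i$ along $\lambda=k^2$ and to $0$ along $\lambda=(k+\frac12)^2$. The terms of \eqref{Expansion} vary too slowly to describe this.
\end{remark}

\subsection*{A natural boundary}
Let $(\mu_1,\mu_2,\mu_3)=(0,1,-\sqrt2)$ and
\[
A=x^{-3}\prod_{j=1}^3(xD_x-6\mu_j)^2\,x^{-3}\quad\text{in }L^2\bigl((0,1),dx/x\bigr).
\]
This operator is symmetric and nonnegative on $C_c^\infty$. Let $\Dom_1\subset\Dom_{\max}$ be defined by $u(1)=u'(1)=u''(1)=0$. Near $x=0$, modulo $\Dom_{\min}$, its elements have the form
\[
u=-\sum_jx^{3+6i\mu_j}(6a_j\log x+b_j).
\]
The Friedrichs domain is $\Dom_0=\{a=0\}$, see \cite{GiMe}. The $\zeta$-function of a positive Friedrichs extension is meromorphic in $\C$ by \cite[Section~1]{GKM5a}.

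For a $3\times3$ matrix $C$ let $\Dom_C=\{b=Ca\}$. The boundary form $(Au,u')-(u,Au')$ is nondegenerate and skew-Hermitian in $(a,b)$, and it vanishes on $\{a=0\}$. So it equals
\[
\langle Jb,a'\rangle-\langle a,Jb'\rangle+i\langle H_0a,a'\rangle
\]
with $J$ invertible and $H_0$ Hermitian. Hence $\Dom_C$ is selfadjoint exactly when $JC+iH_0/2$ is Hermitian. A nonzero polynomial in the entries of $C$ vanishes only on a null subset of this real affine space. All these extensions are bounded below, since the deficiency indices are finite.

\begin{lemma}\label{Weyl}
Let $\mu=\diag(\mu_j)$ and $t=\log(\varrho/6^6)$. There is a matrix $\Theta$, all of whose off-diagonal entries are nonzero, such that
\[
b\Psi(-\varrho)=t+\Theta(t)+O(\varrho^{-\infty}),\qquad\Theta(t)=e^{it\mu}\Theta e^{-it\mu}.
\]
\end{lemma}

\begin{proof}
With $u=x^3w$ and $y=e^tx^6$, the equation $(A+\varrho)u=0$ becomes $\prod_j(y\partial_y-i\mu_j)^2w=yw$. It has the solutions
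\[
w_k(y)=\frac1{2\pi i}\int_{\Re s=1}\prod_j\Gamma(s+i\mu_j)^2\,e^{2\pi iks}y^{-s}\,ds,\qquad k=-1,0,1.
\]
The integrals converge by Stirling's formula. Moving the contour to the right shows that $w_k$ and its derivatives decrease rapidly as $y\to\infty$. Moving it to the left across the double poles $s=-i\mu_j$ gives the coefficients of $x^3w_k$:
\[
a_j=e^{i\mu_jt}c_j\xi_j^k,\qquad b_j=(t-\gamma_j-2\pi ik)\,a_j .
\]
Here $\xi_j=e^{2\pi\mu_j}$, and the constants $c_j\ne0$ and $\gamma_j$ do not depend on $k$. The matrix $\Xi=(\xi_j^k)_{j,k}$ is invertible. So $b=(t+\Theta(t))a$ on these solutions, where
\[
\Theta=-\diag(\gamma_j)-2\pi i\,\diag(c_j)\,\Xi\diag(k)\,\Xi^{-1}\diag(c_j)^{-1}.
\]
The matrix $\Xi\diag(k)\Xi^{-1}$ represents $\xi\partial_\xi$ on $\Span\{\xi^{-1},1,\xi\}$ in the Lagrange basis for the nodes $\xi_j$. Each element of that basis has simple zeros at the other two nodes. Hence the off-diagonal entries are nonzero.

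Finally, $(A+\varrho)(\omega x^3w_k)=O(\varrho^{-\infty})$ for a cut-off function $\omega$. Subtracting $R_0(-\varrho)$ of this error produces exact solutions in $\Dom_1$. This leaves $a$ unchanged and changes $b$ by $O(\varrho^{-\infty})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Boundary}]
Let $g_k(t)=\tr\,(C-\Theta(t))^k$, a trigonometric polynomial in $t$. For $n_2,n_3\ge1$ and $k=2(n_2+n_3)$, consider the coefficient of $C_{12}^{n_2}C_{13}^{n_3}$ in $g_k$. In a cyclic product of matrix entries that contributes to it, no two factors from $C$ are adjacent, so factors from $C$ and $\Theta(t)$ alternate. The coefficient is therefore a nonzero multiple of
\[
\Theta_{21}^{n_2}\Theta_{31}^{n_3}e^{it(n_2-\sqrt2n_3)} .
\]
Consequently, for almost every $C$ with $\Dom_C$ selfadjoint, each number $n_2-\sqrt2n_3$ is a frequency of some $g_k$. These numbers are dense in $\R$. Fix such a $C$, and $c_0>0$ with $A_{\Dom_C}+c_0>0$.

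Let $\zeta_C$ and $\zeta_0$ be the $\zeta$-functions of $A+c_0$ with domains $\Dom_C$ and $\Dom_0$. By \eqref{Krein}, for $1/6<\Re s<1$,
\[
\zeta_C(s)-\zeta_0(s)=\frac{\sin\pi s}\pi\int_0^\infty\varrho^{-s}\,\partial_\varrho\log\det\bigl(b\Psi(-\varrho-c_0)-C\bigr)\,d\varrho .
\]
By Lemma~\ref{Weyl}, for large $\varrho$ the logarithm equals $3\log t+G(t)+O(1/\varrho)$, where
\[
G(t)=-\sum_{k\ge1}\frac{g_k(t)}{k\,t^k}.
\]
The series converges for $t\ge t_0$ if $t_0$ is large; set $G=0$ for $t<t_0$. Integrating by parts, we see that $\zeta_C-\zeta_0$ differs from
\[
6^{-6s}\,\frac{s\sin\pi s}\pi\int_{t_0}^\infty e^{-st}\bigl(3\log t+G(t)\bigr)\,dt
\]
by a function holomorphic in $|\Re s|<1$. The contribution of $\log t$ continues across the imaginary axis away from $0$.

Suppose $\zeta_C$ extends meromorphically across some point of the imaginary axis. Then the Laplace transform of $G$ extends holomorphically across a segment $iI$, so the Fourier transform $\hat G$ is smooth on the open interval $I$. Let $k$ be minimal such that $g_k$ has a frequency $\xi\in I$. Choose $\phi$ with $\hat\phi\in C_c^\infty(I)$, $\hat\phi(\xi)=1$, and $\hat\phi=0$ at the other frequencies of $g_k$. Then $\phi*G$ is rapidly decreasing.

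On the other hand, the convolution of $\phi$ with $t^{-j}e^{i\xi't}\mathbf 1_{t\ge t_0}$ equals $\hat\phi(\xi')t^{-j}e^{i\xi't}+O(t^{-j-1})$ as $t\to\infty$. It is $O(t^{-\infty})$ if $\xi'\notin I$. Therefore
\[
\phi*G=c\,t^{-k}e^{i\xi t}+O(t^{-k-1})
\]
with $c\ne0$, a contradiction.
\end{proof}

\appendix
\section{Two lemmas on expansions}

The first lemma is a standard consequence of the Phragm\'en--Lindel\"of principle. The second is a simple case of the singular asymptotics lemma of \cite{BrSe85}.

\begin{lemma}\label{PL}
Let $f$ be holomorphic and polynomially bounded on $\Lambda'_R$. Suppose $f\sim\sum_j\lambda^{s_j}p_j(\log\lambda)$ along $\R_+$, with polynomials $p_j$ and $\Re s_j\to-\infty$. Then the expansion holds uniformly in every smaller sector and can be differentiated there.
\end{lemma}

\begin{proof}
Subtracting enough terms leaves a remainder $f_N$ that is $O(\lambda^{-N})$ on $\R_+$ and $O(|\lambda|^K)$ on $\Lambda'_R$, with $K$ independent of $N$. The function
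\[
f_N(e^w)\exp\bigl(Nw+i(N+K)w^2/2\theta'\bigr)
\]
is bounded on the boundary of the half-strip $\Re w\ge\log R$, $0\le\Im w\le\theta'$, and grows at most exponentially inside. So it is bounded. The lower half-strip is treated symmetrically, and we obtain
\[
|f_N(\lambda)|\le C|\lambda|^{-N+(N+K)|\arg\lambda|/\theta'}.
\]
Since $N$ is arbitrary, the expansion holds in smaller sectors. Cauchy's estimates give the statement on derivatives.
\end{proof}

\begin{lemma}\label{SAL}
If $g\in C^\infty([0,t_0]\times[0,1])$, then as $h\to0$,
\[
\int_h^{t_0}(t/h)^ng(t,h/t)\,\frac{dt}t\sim\sum_{j\ge0}c_jh^{j-n}+\sum_{j\ge0}c_j'h^j\log h .
\]
\end{lemma}

\begin{proof}
Taylor's formula in each variable gives
\[
g(t,\hbar)=\sum_{k<N}t^kg_k(\hbar)+t^N\sum_{j<N+n}\hbar^j\tilde g_j(t)+O(t^N\hbar^{N+n})
\]
with smooth $g_k$ and $\tilde g_j$. A term of the first sum contributes $h^k\int_{h/t_0}^1\hbar^{-n-k-1}g_k(\hbar)\,d\hbar$, which has an expansion of the stated form. A term of the second sum contributes $h^{j-n}$ times a smooth function of $h$. The remainder contributes $O(h^N|\log h|)$.
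\end{proof}

\end{document}
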